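\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ep}{\epsilon}
\newcommand{\gen}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Aut}{Aut}

\title{Shifting numbers via subadditivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fan and Filip on the existence and the properties of shifting numbers.
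The extreme Ext degrees that define these numbers are sub- and superadditive under composition of functors, up to a constant.
Fekete's lemma therefore applies to them directly, and categorical entropy is not needed.
The descriptions of shifting numbers by stability conditions and by entropy are obtained afterwards as consequences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be an endofunctor of a saturated triangulated category $\cD$.
The shifting numbers of Fan and Filip \cite{FF} are the extreme speeds at which the iterates of $F$ move objects in cohomological degree.
The purpose of this note is to simplify their construction.

\subsection*{Shifting numbers and subadditivity}

\paragraph{The classical argument}
An increasing homeomorphism $f$ of $\bR$ that commutes with integer translations satisfies $f(x)\leq f(0)+x+1$.
The sequence $f^n(0)+1$ is therefore subadditive, and Poincar\'e's translation number $\lim f^n(0)/n$ exists by Fekete's lemma.
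We show that the same argument works for functors.

\paragraph{The main theorem}
For objects $X,Y$ put
\[
  \Deg(X,Y)\coloneqq\{k\in\bZ\colon \Hom(X[k],Y)\neq 0\}.
\]
The \emph{upper} and \emph{lower Ext-distances} $\ep^+(X,Y)$ and $\ep^-(X,Y)$ are the maximum and the minimum of this finite set, when it is nonempty.
The following is the main theorem of \cite{FF}.
Parts of it were found independently by Elagin and Lunts \cite[\S6]{EL}.

\begin{theoremintro}[Existence and properties of shifting numbers]
\label{thm:main}
Let $G$ be a split generator of $\cD$ and let $F$ be a non-nilpotent endofunctor.
Then the two limits
\[
  \tau^\pm(F)\coloneqq\lim_{n\to\infty}\frac{\ep^\pm(G,F^nG)}{n}
\]
exist in $\bR$ and do not depend on $G$. Moreover:
\begin{enumerate}
\item $\tau^\pm(F\circ[k])=\tau^\pm(F)+k$ for all $k\in\bZ$.
\item $\tau^\pm(F_1F_2)=\tau^\pm(F_2F_1)$ for all endofunctors $F_1,F_2$ for which either side is defined.
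In particular, $\tau^\pm$ is invariant under conjugation by autoequivalences.
\item $\tau^\pm(F^n)=n\,\tau^\pm(F)$ for all $n\geq0$.
When $F$ is an autoequivalence and $\cD$ has a Serre functor, also $\tau^\pm(F^{-1})=-\tau^\mp(F)$.
\item In the latter case, $\tau\coloneqq\frac12(\tau^++\tau^-)$ satisfies $\tau(F^n)=n\,\tau(F)$ for all $n\in\bZ$.
\end{enumerate}
\end{theoremintro}

\noindent We deduce it from the following estimate.

\begin{theoremintro}[Subadditivity]
\label{thm:sub}
For each split generator $G$ there is a constant $C\geq0$ such that all endofunctors with $F_1F_2\neq0$ satisfy
\begin{align*}
  \ep^+(G,F_1F_2G)&\leq\ep^+(G,F_1G)+\ep^+(G,F_2G)+C,\\
  \ep^-(G,F_1F_2G)&\geq\ep^-(G,F_1G)+\ep^-(G,F_2G)-C.
\end{align*}
\end{theoremintro}

\noindent Both theorems are proved in full in Section~\ref{sec:main}, which uses nothing from the later sections.

\paragraph{Stability conditions and entropy}
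Fan and Filip give two further descriptions of $\tau^\pm$.
We recover both, the first in a form that holds for every object.

\begin{theoremintro}[Phases]
\label{thm:phases}
Suppose that $\cD$ has a Serre functor and a Bridgeland stability condition $\sigma$, with extreme phases $\phi^\pm_\sigma$.
For each split generator $G$, the differences $\phi^\pm_\sigma(E)-\ep^\pm(G,E)$ are bounded as $E$ ranges over the nonzero objects.
Hence every non-nilpotent $F$ satisfies
\[
  \tau^\pm(F)=\lim_{n\to\infty}\frac{\phi^\pm_\sigma(F^nG)-\phi^\pm_\sigma(G)}{n}.
\]
\end{theoremintro}

\begin{theoremintro}[Entropy]
\label{thm:entropy}
The categorical entropy $h_t(F)$ of a non-nilpotent $F$ is finite and convex in $t$, and
\[
  t\,\tau^\pm(F)\leq h_t(F)\leq h_0(F)+t\,\tau^\pm(F)\qquad\text{for }\pm t\geq0.
\]
Hence $h_t(F)/t\to\tau^\pm(F)$ as $t\to\pm\infty$.
\end{theoremintro}

\noindent The proofs are in \S\ref{ssec:phases} and \S\ref{ssec:entropy}.
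An application of Theorem~\ref{thm:sub} to quasimorphisms is in \S\ref{ssec:quasi}.
We do not revisit the explicit computations of \cite{FF}, such as the one for the $A_2$ quiver.

\subsection*{Further remarks}

\paragraph{The earlier proof}
The proof in \cite[Proposition~6.13]{EL} and \cite[Theorem~2.1.7]{FF} rests on the entropy theory of Dimitrov, Haiden, Katzarkov, and Kontsevich \cite{DHKK}.
One first constructs $h_t(F)$, by applying Fekete's lemma to a complexity function $\delta_t$.
One then compares $\delta_t$ with a Poincar\'e polynomial, using a resolution of the diagonal.
Finally, one bounds the gap between the upper and lower limits of $\ep^\pm(G,F^nG)/n$ by $h_0(F)/|t|$ and lets $t\to\pm\infty$.
We know of no other proof in this generality, and the later papers \cite{Fan23,Fan26,Wang} refer to this one.

\paragraph{Sources of the ideas}
Tensoring a resolution of the diagonal with an object, as we do in Proposition~\ref{prop:build}, is the device of \cite[\S2.3]{DHKK}.
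We keep track of the degrees that it produces and ignore their multiplicities.

Closest to our use of Fekete's lemma is Woolf \cite[Lemma~3.1]{Woolf}.
He applies it to extreme phases when there is a finite length heart with finitely many simple objects, and composition series play the role of Proposition~\ref{prop:build}.
For bimodules over an ordinary algebra of finite global dimension, Theorem~\ref{thm:sub} is the classical bound on the amplitude of a derived tensor product; compare the semicontinuity results for ordinary algebras in \cite{EL}.
The use of two different generators in \S\ref{sssec:generators} also follows \cite{EL}.

One-sided bounds like Proposition~\ref{prop:build} are studied as finiteness of finitistic dimension in \cite[\S4]{BCMPZ}.
A uniform bound for $t$-structures, related to Theorem~\ref{thm:phases}, appears in \cite[\S3.1]{HJR}.

\paragraph{Comparison}
Our two tools, the diagonal and Fekete's lemma, are both already needed in the earlier proof.
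What we add is that they combine directly, through Theorem~\ref{thm:sub}, so that the other steps can be omitted.

\begin{center}
\small
\begin{tabular}{p{0.19\textwidth}p{0.39\textwidth}p{0.31\textwidth}}
\toprule
& \textbf{Through entropy} & \textbf{Directly}\\
\midrule
preparation & $\delta_t$, existence of $h_t$, two-sided comparison with Poincar\'e polynomials & Proposition~\ref{prop:build}\\
\midrule
existence & two limits, in $n$ and then in $t$ & Fekete's lemma\\
\midrule
finiteness & convexity of $h_t$ & Theorem~\ref{thm:sub}\\
\midrule
properties & four identities for $h_t$, quoted in \cite[\S2.3]{FF} & Theorem~\ref{thm:sub} and the definitions\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Conventions}
Our hypotheses are those of \cite{FF}, which are spelled out in \cite{Fan23}.
The category $\cD$ is linear over a field $\bk$ and \emph{saturated}: it is the category $\Perf(A)$ of perfect right modules over a smooth and proper dg algebra $A$.
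\emph{Proper} means that $\dim H^\bullet(A)<\infty$.
It implies that $\cD$ is of \emph{finite type}, i.e.\ that all the spaces $\bigoplus_k\Hom(X[k],Y)$ are finite-dimensional.
\emph{Smooth} means that the diagonal bimodule $A$ is perfect, i.e.\ that in the derived category of bimodules it is a direct summand of a finite iterated extension of shifts of $A\otimes_\bk A$.

An object $G$ is a \emph{split generator} if every object is a direct summand of a finite iterated extension of shifts of $G$.
Functors are $\bk$-linear and triangulated, and need not have dg lifts.
An endofunctor is \emph{non-nilpotent} (``not virtually zero'' in \cite{FF}) if none of its powers is zero.

\section{Existence and properties of shifting numbers}
\label{sec:main}

\paragraph{Outline of section}
In \S\ref{ssec:sub} we show that an object can be built from those shifts of $G$ that lie near its Ext degrees, and we deduce Theorem~\ref{thm:sub}.
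Theorem~\ref{thm:main} follows in \S\ref{ssec:proof}.

\subsection{Subadditivity}
\label{ssec:sub}

\subsubsection{Setup}
For an object $X$ of any triangulated category and a set $J\subseteq\bZ$, let $\gen{X}{J}$ be the smallest class of objects that contains $0$ and all $X[j]$ with $j\in J$, and is closed under extensions and direct summands.
Sums of subsets of $\bZ$ are taken elementwise, and in this section $[-c,c]$ denotes an interval of integers.

\begin{lemma}
\label{lem:rules}
Suppose that $Y\in\gen{X}{J}$. Then:
\begin{itemize}
\item[(a)] $\Phi Y\in\gen{\Phi X}{J}$ for every triangulated functor $\Phi$;
\item[(b)] $\gen{Y}{I}\subseteq\gen{X}{I+J}$ for every $I\subseteq\bZ$;
\item[(c)] $\Deg(W,Y)\subseteq\Deg(W,X)+J$ and $\Deg(Y,W)\subseteq\Deg(X,W)-J$ for every object $W$.
\end{itemize}
\end{lemma}

\begin{proof}
Each conclusion holds for $Y=0$ and for $Y=X[j]$ with $j\in J$.
Each passes to direct summands and to extensions, in case (c) by the exact sequences for $\Hom$.
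\end{proof}

\begin{proposition}[Building an object from its degrees]
\label{prop:build}
For each split generator $G$ there is an integer $C\geq0$ such that
\[
  E\in\gen{G}{\Deg(G,E)+[-C,C]}\qquad\text{for all }E\in\cD.
\]
\end{proposition}

\begin{proof}
By smoothness, the diagonal bimodule $A$ lies in $\gen{A\otimes_\bk A}{[-c,c]}$ for some $c$.
Applying the functor $E\otimes^{\mathbf L}_A-$ gives $E\in\gen{E\otimes_\bk A}{[-c,c]}$, by Lemma~\ref{lem:rules}(a).
A complex of vector spaces is homotopy equivalent to its cohomology, and $H^{-k}(E)=\Hom(A[k],E)$. Thus
\begin{equation}
\label{eq:free}
  E\otimes_\bk A\cong\bigoplus_k\Hom(A[k],E)\otimes_\bk A[k]\ \in\ \gen{A}{\Deg(A,E)}.
\end{equation}
By (b), the proposition holds for the generator $A$ with the constant $c$.

For any other $G$, choose $b$ with $A\in\gen{G}{[-b,b]}$.
Then (c) gives $\Deg(A,E)\subseteq\Deg(G,E)+[-b,b]$, and by (b) we can take $C=c+2b$.
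\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
A nonzero functor cannot kill $G$, by Lemma~\ref{lem:rules}(a).
A nonzero object $E$ has $\Deg(G,E)\neq\emptyset$, by the proposition.
So all terms in the statement are defined.
Now take $E=F_2G$ in the proposition, apply $F_1$, and use Lemma~\ref{lem:rules}(c):
\[
  \Deg(G,F_1F_2G)\subseteq\Deg(G,F_1G)+\Deg(G,F_2G)+[-C,C].
\]
It remains to take maxima and minima.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{ssec:proof}

\subsubsection{Existence and finiteness}
For a nonzero endofunctor $\Phi$ put $\ell^\pm(\Phi)\coloneqq\ep^\pm(G,\Phi G)\pm C$.
Theorem~\ref{thm:sub} then reads
\begin{equation}
\label{eq:sub}
  \ell^-(F_1)+\ell^-(F_2)\leq\ell^-(F_1F_2)\leq\ell^+(F_1F_2)\leq\ell^+(F_1)+\ell^+(F_2).
\end{equation}
Fekete's lemma says that $a_n/n\to\inf_n a_n/n$ for any real sequence with $a_{m+n}\leq a_m+a_n$.
It applies to $\ell^+(F^n)$ and to $-\ell^-(F^n)$, so both limits $\tau^\pm(F)$ exist.
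They are finite, because iterating \eqref{eq:sub} gives
\begin{equation}
\label{eq:finite}
  \ell^-(F)\leq\tau^-(F)\leq\tau^+(F)\leq\ell^+(F).
\end{equation}

\subsubsection{Independence of the generator}
\label{sssec:generators}
Let $X,Y$ be split generators.
Choose $b$ such that $U\in\gen{V}{[-b,b]}$ for all $U,V\in\{G,X,Y\}$.
By Lemma~\ref{lem:rules}(a) and (c), each of the sets $\Deg(X,F^nY)$ and $\Deg(G,F^nG)$ lies within distance $2b$ of the other.
Hence
\begin{equation}
\label{eq:two}
  \tau^\pm(F)=\lim_{n\to\infty}\frac{\ep^\pm(X,F^nY)}{n}.
\end{equation}

\subsubsection{The four properties}
Part (i) holds because $(F\circ[k])^nG\cong F^nG[nk]$ and $\ep^\pm(G,E[m])=\ep^\pm(G,E)+m$.

For (ii), write $(F_1F_2)^{n+1}=F_1(F_2F_1)^nF_2$.
If $F_1F_2$ is non-nilpotent, then so is $F_2F_1$, and \eqref{eq:sub} gives
\[
  \ell^+\big((F_1F_2)^{n+1}\big)\leq\ell^+(F_1)+\ell^+\big((F_2F_1)^n\big)+\ell^+(F_2).
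\]
Thus $\tau^+(F_1F_2)\leq\tau^+(F_2F_1)$, and equality follows by symmetry.
For $\tau^-$, reverse the inequalities.
Invariance under conjugation by $\Phi$ is the case $F_1=\Phi$, $F_2=F\Phi^{-1}$.

The first formula in (iii) is clear for $n=0$, and for $n\geq1$ it follows by passing to a subsequence.
If $F$ is an autoequivalence and $\bS$ is a Serre functor, then
\[
  \Hom(G[k],F^{-n}G)\cong\Hom(F^nG[k],G)\cong\Hom(\bS^{-1}G,F^nG[k])^\vee.
\]
Therefore $\ep^\pm(G,F^{-n}G)=-\ep^\mp(\bS^{-1}G,F^nG)$.
Since $\bS$ is a triangulated autoequivalence, $\bS^{-1}G$ is a split generator, and \eqref{eq:two} gives $\tau^\pm(F^{-1})=-\tau^\mp(F)$.

In particular $\tau(F^{-1})=-\tau(F)$, and (iv) follows from the first formula in (iii) applied to $F$ and to $F^{-1}$.
\qed

\section{Stability conditions, entropy, and quasimorphisms}

\paragraph{Outline of section}
We prove Theorems~\ref{thm:phases} and~\ref{thm:entropy}, and then give a criterion for $\tau$ to be a quasimorphism.
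Throughout, $C$ is the constant of Proposition~\ref{prop:build}.

\subsection{Phases}
\label{ssec:phases}

\subsubsection{Setup}
Write $\phi^+(E)$ and $\phi^-(E)$ for the largest and smallest phases of the Harder--Narasimhan factors of $E\neq0$ with respect to $\sigma$.
We use three elementary facts about slicings \cite[\S3]{Bri}:
\begin{itemize}
\item $\phi^\pm(E[k])=\phi^\pm(E)+k$.
\item If $\Hom(X,Y)\neq0$, then $\phi^-(X)\leq\phi^+(Y)$.
\item For real $\alpha\leq\beta$, the class of objects with all phases in $[\alpha,\beta]$ is closed under extensions and direct summands.
Indeed, these are the objects with no nonzero map from a semistable object of phase $>\beta$, and none to a semistable object of phase $<\alpha$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:phases}]
Put $k^\pm=\ep^\pm(G,E)$.
Proposition~\ref{prop:build} and the third fact give
\[
  \phi^+(E)\leq k^++C+\phi^+(G),\qquad \phi^-(E)\geq k^--C+\phi^-(G).
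\]
There is a nonzero map $G[k^+]\to E$ and, by Serre duality, a nonzero map $E\to\bS G[k^-]$.
The second fact gives
\[
  \phi^+(E)\geq k^++\phi^-(G),\qquad \phi^-(E)\leq k^-+\phi^+(\bS G).
\]
So $\phi^\pm(E)-k^\pm$ is bounded.
Now take $E=F^nG$ and divide by $n$.
\end{proof}

\noindent The second pair of inequalities is the one used in \cite[Theorem~2.2.6]{FF}, and the first pair replaces the use of mass growth there.
The central charge plays no role, so the proof also covers the version for bounded $t$-structures in \cite[Theorem~1.1]{Fan23}.

\subsection{Entropy}
\label{ssec:entropy}

\subsubsection{Setup}
The complexity $\delta_t(G,E)$ is the infimum of $\sum_ie^{n_it}$ over all ways of writing $E$ as a direct summand of an iterated extension of $G[n_1],\dots,G[n_m]$.
The entropy is defined by $h_t(F)=\lim_n\frac1n\log\delta_t(G,F^nG)$.
This limit exists in $[-\infty,\infty)$ and is independent of $G$ \cite[\S2.2]{DHKK}, so we may take $G=A$.
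Put
\[
  p_t(E)\coloneqq\sum_k\dim\Hom(A[k],E)\,e^{kt}.
\]
The estimates below are those of \cite[\S2.3]{DHKK} and \cite[\S2.1]{FF}.
The argument is shorter only because $\tau^\pm(F)$ are already known to exist and to be finite.

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Write the diagonal as a direct summand of an iterated extension of bimodules $(A\otimes_\bk A)[j_i]$, $1\leq i\leq r$.
Tensoring with $E$ and using \eqref{eq:free} gives $\delta_t(A,E)\leq p_t(E)\sum_ie^{j_it}$.
The exact sequences for $\Hom(A,-)$ give $p_t(E)\leq p_t(A)\,\delta_t(A,E)$.
Hence $h_t(F)=\lim_n\frac1n\log p_t(F^nA)$.

For $\pm t\geq0$ and $E\neq0$ we have
\[
  e^{t\,\ep^\pm(A,E)}\leq p_t(E)\leq p_0(E)\,e^{t\,\ep^\pm(A,E)}.
\]
With $E=F^nA$, Theorem~\ref{thm:main} yields the stated bounds, and in particular $h_t(F)>-\infty$.
Each $\log p_t(E)$ is convex in $t$ by H\"older's inequality, so $h_t(F)$ is convex too.
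\end{proof}

\subsection{Quasimorphisms}
\label{ssec:quasi}

\begin{proposition}
\label{prop:quasi}
Let $\Gamma\subseteq\Aut(\cD)$ be a subgroup, and suppose that $\ep^+(G,FG)-\ep^-(G,FG)\leq w$ for all $F\in\Gamma$.
Then $\tau^+=\tau^-$ on $\Gamma$, and
\[
  |\tau(F_1F_2)-\tau(F_1)-\tau(F_2)|\leq2w+4C\qquad\text{for all }F_1,F_2\in\Gamma.
\]
\end{proposition}

\begin{proof}
The first claim follows by applying the hypothesis to $F^n$.
By \eqref{eq:finite}, both $\tau(F_1F_2)$ and $\tau(F_1)+\tau(F_2)$ lie between the two outer terms of \eqref{eq:sub}.
These terms differ by at most $2(w+2C)$.
\end{proof}

\subsubsection{Examples}
Let $X$ be a smooth projective variety, and take for $G$ a sum of line bundles that split generates $\cD^b\mathrm{Coh}(X)$ \cite[Theorem~4]{Orl09}.
If $F$ is a Fourier--Mukai transform with kernel $K$, then
\[
  \Hom(G[k],FG)\cong H^{-k}\big(X\times X,\,K\otimes(G\boxtimes G^\vee)\big).
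\]
When $K$ is a shift of a sheaf, it follows that $\ep^+(G,FG)-\ep^-(G,FG)\leq2\dim X$.
Every autoequivalence has such a kernel if $X$ is an abelian variety \cite[Proposition~3.2]{Orl02}, or if its canonical bundle is ample or anti-ample \cite[Theorem~3.1]{BO}.
In these cases $\tau=\tau^\pm$ is a quasimorphism on $\Aut(\cD)$, by Proposition~\ref{prop:quasi}.
This recovers results of \cite{FF} and \cite{Fan23}.
The use of Orlov's theorem for this purpose is due to Fan \cite{Fan23}; see also \cite[Lemma~2.7]{Fan26}.

\appendix

\section{Categories with a strong generator}

\paragraph{Outline of section}
The dg algebra $A$ entered Section~\ref{sec:main} only through Proposition~\ref{prop:build}.
Here we prove that proposition under a purely triangulated hypothesis, which extends Theorems~\ref{thm:main}, \ref{thm:sub} and~\ref{thm:phases} to categories with no given enhancement.
This is not needed for the results of \cite{FF}.
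The method is the standard ghost lemma \cite{Chr,BVdB}; compare \cite[Proposition~4.5]{BCMPZ}.

\subsection{Building objects without the diagonal}
Say that an object has \emph{$m$ layers} if it is an iterated extension of $m$ finite sums of shifts of $G$.
The object $G$ is a \emph{strong generator} if, for some $d$, every object is a direct summand of an object with $d$ layers.

\begin{proposition}
Proposition~\ref{prop:build} holds in every $\bk$-linear triangulated category of finite type that has a strong generator.
\end{proposition}

\begin{proof}
The change of generator works as before, so we may assume that $G$ is strong, with $d$ as above.
Starting from $E_0=E$, complete the evaluation maps to triangles
\[
  P_i\coloneqq\bigoplus_k\Hom(G[k],E_i)\otimes_\bk G[k]\longrightarrow E_i\longrightarrow E_{i+1}\longrightarrow P_i[1].
\]
Choose $b\geq0$ with $\Deg(G,G[1])\subseteq[-b,b]$.
The exact sequence for $\Hom(G,-)$ gives $\Deg(G,E_{i+1})\subseteq\Deg(G,E_i)+[-b,b]$.
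Hence $P_0,\dots,P_{d-1}$ all lie in $\gen{G}{\Deg(G,E)+[-db,db]}$.

If $Y$ has $m$ layers, then every map $Y\to E_i$ becomes zero in $E_{i+m}$.
This is clear for $m=0$.
For $m\geq1$, take a triangle $Q\to Y\to Y'$ in which $Q$ has one layer and $Y'$ has $m-1$.
The map $Q\to E_i$ lifts to $P_i$, so $Y\to E_{i+1}$ factors through $Y'$, and induction applies.

Applying this to a retraction $Y\to E$, where $Y$ has $d$ layers, shows that $E\to E_d$ is zero.
So $E$ is a direct summand of $\mathrm{Cone}(E\to E_d)[-1]$.
By the octahedral axiom this object is an iterated extension of $P_0,\dots,P_{d-1}$, and we can take $C=db$.
\end{proof}

\begin{thebibliography}{BCMPZ24}

\bibitem[BCMPZ24]{BCMPZ}
R.~Biswas, H.~Chen, K.~Manali Rahul, C.~J.~Parker, and J.~Zheng,
\emph{Bounded $t$-structures, finitistic dimensions, and singularity categories of triangulated categories}, arXiv:2401.00130.

\bibitem[BO01]{BO}
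A.~Bondal and D.~Orlov,
\emph{Reconstruction of a variety from the derived category and groups of autoequivalences}, Compositio Math. \textbf{125} (2001), 327--344.

\bibitem[Bri07]{Bri}
T.~Bridgeland,
\emph{Stability conditions on triangulated categories}, Ann. of Math. (2) \textbf{166} (2007), 317--345.

\bibitem[BV03]{BVdB}
A.~Bondal and M.~Van den Bergh,
\emph{Generators and representability of functors in commutative and noncommutative geometry}, Mosc. Math. J. \textbf{3} (2003), 1--36.

\bibitem[Chr98]{Chr}
J.~D.~Christensen,
\emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem[DHKK14]{DHKK}
G.~Dimitrov, F.~Haiden, L.~Katzarkov, and M.~Kontsevich,
\emph{Dynamical systems and categories}, Contemp. Math. \textbf{621} (2014), 133--170.

\bibitem[EL21]{EL}
A.~Elagin and V.~A.~Lunts,
\emph{Three notions of dimension for triangulated categories}, J. Algebra \textbf{569} (2021), 334--376; arXiv:1901.09461.

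\bibitem[Fan23]{Fan23}
Y.-W.~Fan,
\emph{Shifting numbers of abelian varieties via bounded $t$-structures}, arXiv:2306.13330.

\bibitem[Fan26]{Fan26}
Y.-W.~Fan,
\emph{Categorical dynamics of abelian varieties}, arXiv:2610.02807.

\bibitem[FF20]{FF}
Y.-W.~Fan and S.~Filip,
\emph{Asymptotic shifting numbers in triangulated categories}, arXiv:2008.06159.

\bibitem[HJR24]{HJR}
D.~Halpern-Leistner, J.~Jiang, and A.-A.~Robotis,
\emph{Quasi-convergence of stability conditions}, arXiv:2401.00600.

\bibitem[Orl02]{Orl02}
D.~Orlov,
\emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. \textbf{66} (2002), 569--594.

\bibitem[Orl09]{Orl09}
D.~Orlov,
\emph{Remarks on generators and dimensions of triangulated categories}, Mosc. Math. J. \textbf{9} (2009), no.~1.

\bibitem[Wan26]{Wang}
Z.~Wang,
\emph{Shifting numbers of positive products of spherical twists on K3 surfaces}, arXiv:2612.18526.

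\bibitem[Woo21]{Woolf}
J.~Woolf,
\emph{Mass-growth of triangulated auto-equivalences}, arXiv:2109.13163.

\end{thebibliography}

\end{document}
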